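\documentclass[aps,pra,onecolumn,notitlepage,a4paper]{revtex4-2}

\usepackage{amsmath,amssymb}

\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\trnorm}[1]{\lVert #1 \rVert_{1}}

\begin{document}

\title{Tight von Neumann entropy bound for prepare-and-measure CHSH tests
  with one bit of leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In device-independent quantum key distribution, the CHSH value gives a
  tight lower bound on the von Neumann entropy of the raw key conditioned on
  the adversary, and hence on the key rate. For prepare-and-measure
  protocols with a qubit source, a tight counterpart has been known only for
  the min entropy. Here we prove that the von Neumann bound holds in that
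  setting as well, with any amount of noisy preprocessing, and that it is
  tight. The dimension bound can be dropped: it suffices that the source
  reveals at most one bit about its input, and additional leakage costs an
  explicit correction whose coefficient is optimal. For qubit sources we
  also prove that prepare-and-measure and entanglement-based CHSH tests
  allow exactly the same correlations between the key bit and the adversary.
\end{abstract}

\maketitle

A device-independent (DI) security proof of quantum key distribution (QKD)
turns an observed Bell violation into a limit on what an adversary, Eve,
knows about the raw key. Suppose that Alice and Bob measure an entangled
state and find a value $S \geq 2$ of the CHSH correlator \cite{chsh}. Then
Alice's outcome $A$ for one fixed input obeys the tight bounds
\cite{pironio10,acin07}
\begin{align}
  \label{eq:hmin}
  H_{\min}(A \mid \rE)
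  &\geq 1 - \log_{2}\bigl(1 + \sqrt{2 - S^{2}/4}\bigr) \,, \\
  \label{eq:hvn}
  H(A \mid \rE) &\geq 1 - \phi\bigl(\sqrt{S^{2}/4 - 1}\bigr) \,,
\end{align}
where $\phi(z) = h\bigl(\frac{1+z}{2}\bigr)$ and $h$ is the binary entropy.
The second bound, on the conditional von Neumann entropy, is strictly larger
for $2 < S < 2\sqrt{2}$, and it is the one that determines the asymptotic key
rate \cite{dw}.

Prepare-and-measure (PM) protocols need no entanglement, but they require an
assumption about the source \cite{pb}. In the PM version of the CHSH test,
Alice feeds her source a bit $x$ and a uniformly random bit $a$. The source
emits $\rho$ or $\rho'$ if $x = 0$, and $\sigma$ or $\sigma'$ if $x = 1$, the
prime indicating $a = 1$. Bob's untrusted device takes a bit $y$ and returns
a bit $b$, and the two parties estimate
\begin{equation}
  \label{eq:S}
  S = \frac{1}{2} \sum_{abxy} (-1)^{a + b + xy} P(b \mid axy) \,.
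\end{equation}
The raw key bit $A$ is the value of $a$ in the rounds with $x = 0$.

Woodhead and Pironio \cite{wp} proved that \eqref{eq:hmin} holds in this
scenario if the source is limited to a qubit. They left the von Neumann
entropy open, apart from a partial result that also restricts Bob's
measurements to a qubit \cite{thesis}. The obstacle, as noted again in
\cite{wap}, is basis dependence. Since $\rho + \rho'$ may differ from
$\sigma + \sigma'$, the usual translation into an entanglement-based (EB)
protocol \cite{bbm} is unavailable. Recently, Chaturvedi \emph{et al.}\
\cite{chaturvedi} and Mishra \emph{et al.}\ \cite{mishra} replaced the
dimension bound by a bound on the information that the source leaks
\cite{tavakoli}, and obtained numerical lower bounds on $H(A \mid \rE)$ from
semidefinite relaxations. To our knowledge, the minimum of $H(A \mid \rE)$ at
a given $S$ has not been determined under either assumption.

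We determine it here under both. We allow Alice to flip her key bit with
probability $(1 - \delta)/2$, where $0 < \delta \leq 1$ (noisy preprocessing
\cite{ho,wap}), and define
\begin{equation}
  \label{eq:f}
  f_{\delta}(Q) = 1 - \phi\bigl(\sqrt{Q}\bigr)
  + \phi\bigl(\sqrt{\delta^{2} + (1 - \delta^{2}) Q}\bigr) \,.
\end{equation}
Suppose that a uniformly random input $(x, a)$ cannot be guessed from the
emitted state with probability above $G/4$. Our main result is that, for
$S \geq 2$ and in any dimension,
\begin{equation}
  \label{eq:main}
  H(A \mid \rE) \geq f_{\delta}\bigl(S^{2}/4 - 1 - 2 (G - 2)\bigr)
\end{equation}
whenever the argument is nonnegative. Under the qubit assumption of
\cite{wp}, the same bound holds with $G$ set to $2$. For $G = 2$, which means
one bit of leakage, \eqref{eq:main} is tight for all $\delta$ and all
$2 \leq S \leq 2\sqrt{2}$, and at $\delta = 1$ it is exactly \eqref{eq:hvn}.
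Our second result is that, for qubit sources, the PM and EB tests are
equivalent as far as $S$ and Eve's knowledge of $A$ are concerned.

\paragraph*{Source assumptions.---}
As in \cite{wp}, the symbols $\rho$, $\rho'$, $\sigma$, $\sigma'$ denote the
states on $\hilb_{\rB} \otimes \hilb_{\rE}$ after Eve's attack, and
subscripts denote marginals. All spaces have finite but arbitrary dimension.
By semidefinite duality \cite{krs}, the guessing probability is at most $G/4$
if and only if some operator $\Gamma$ with $\Tr[\Gamma] \leq G$ dominates all
four states. We use only the consequence
\begin{equation}
  \label{eq:leak}
  \rho \leq \Gamma \,, \qquad \rho' \leq \Gamma \,, \qquad
  -\Gamma \leq \sigma - \sigma' \leq \Gamma \,, \qquad \Tr[\Gamma] \leq G \,,
\end{equation}
which we call the \emph{leakage assumption}. No channel increases a guessing
probability, so it is enough to impose the limit before the attack, on
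everything that leaves the source together with anything Bob and Eve already
hold.

The \emph{qubit source assumption} of \cite{wp} instead requires the
differences $\rho - \rho'$ and $\sigma - \sigma'$ to be supported on one
two-dimensional subspace $\hilb_{\rA}$ of $\hilb_{\rB} \otimes \hilb_{\rE}$.
The states themselves may extend outside $\hilb_{\rA}$, so this does not
imply \eqref{eq:leak} with $G = 2$, and we treat it separately.

Adding an ancilla in a fixed pure state to Bob's system preserves both
assumptions. His two measurements can therefore be described by Hermitian
unitaries $U$ and $V$. At no extra cost we consider the weighted correlators
of \cite{wap},
\begin{equation}
  \label{eq:Sw}
  S_{w} = \tfrac{w}{2} \Tr\bigl[(U + V)(\rho_{\rB} - \rho'_{\rB})\bigr]
  + \tfrac{1}{2} \Tr\bigl[(U - V)(\sigma_{\rB} - \sigma'_{\rB})\bigr] \,,
  \qquad w > 0 \,,
\end{equation}
for which $S_{1} = S$.

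\paragraph*{Von Neumann entropy and Eve's estimation error.---}
Let $\tau = \frac{1}{2}(\rho_{\rE} + \rho'_{\rE})$ and
$\Delta = \frac{1}{2}(\rho_{\rE} - \rho'_{\rE})$. After preprocessing, Eve
holds $\tau \pm \delta \Delta$, depending on the key bit. Frenkel's integral
formula for the relative entropy \cite{frenkel} gives
(Appendix~\ref{app:N})
\begin{equation}
  \label{eq:integral}
  H(A \mid \rE) = 1 - \frac{\delta^{2}}{\ln 2}
  \int_{0}^{1} \frac{N(t) - t}{1 - \delta^{2} t^{2}} \, \mathrm{d}t \,,
  \qquad
  N(t) = \tfrac{1}{2} \trnorm{\Delta + t \tau}
  + \tfrac{1}{2} \trnorm{\Delta - t \tau} \,.
\end{equation}
Representations of this type have been used in QKD both numerically
\cite{ks,mishra} and analytically \cite{bmb}.

We will control $N(t)$ by a single number. Imagine that Eve measures an
observable $L$ and uses the result as an estimate of $(-1)^{a}$. Her
mean-square error and its least value \cite{personick} are
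\begin{equation}
  \label{eq:Q}
  \mathcal{E}(L) = \tfrac{1}{2} \Tr[(1 - L)^{2} \rho_{\rE}]
  + \tfrac{1}{2} \Tr[(1 + L)^{2} \rho'_{\rE}] \,, \qquad
  Q = \inf_{L = L^{\dagger}} \mathcal{E}(L) \in [0, 1] \,.
\end{equation}
We will show that
\begin{equation}
  \label{eq:HQ}
  H(A \mid \rE) \geq f_{\delta}(Q_{0})
  \qquad \text{for all } 0 \leq Q_{0} \leq Q \,,
\end{equation}
for any pair of states $\rho_{\rE}$, $\rho'_{\rE}$. The corresponding bound
with the squared fidelity in place of $Q$ is known \cite{rfz,wap}. The
advantage of $Q$ is that it involves just one measurement by Eve and averages
over its outcomes, so it can be bounded as if her side information were
classical.

\paragraph*{Outline of proof.---}
The proof uses Jordan's lemma twice, in the following form (see, e.g.,
\cite{acin07,wap}). Given Hermitian unitaries $U$ and $V$, the space splits
into two-dimensional blocks, with projectors $\Pi_{k}$, such that
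\begin{equation}
  \label{eq:jordan}
  \tfrac{1}{2}(U + V) = \bigoplus_{k} \cos(\gamma_{k}) Z_{k} \,, \qquad
  \tfrac{1}{2}(U - V) = \bigoplus_{k} \sin(\gamma_{k}) X_{k} \,,
\end{equation}
where $Z_{k}$ and $X_{k}$ are anticommuting Pauli operators on block $k$. Any
one-dimensional block is first completed with an unused dimension, on which
$U$ and $V$ take the opposite values.

The first use is on Eve's side, for the two observables that attain the trace
norms in $N(t)$. In Appendix~\ref{app:N} we obtain from it
\begin{equation}
  \label{eq:NQ}
  N(t) \leq \sqrt{1 - (1 - t^{2}) Q} \,, \qquad 0 \leq t \leq 1 \,.
\end{equation}
Now take two pure qubit states with Bloch vectors
$(\sqrt{Q_{0}}, 0, \pm\sqrt{1 - Q_{0}})$. Computing eigenvalues shows that
they have $N(t) = \sqrt{1 - (1 - t^{2}) Q_{0}}$ and
$H(A \mid \rE) = f_{\delta}(Q_{0})$. If $Q_{0} \leq Q$, their integrand in
\eqref{eq:integral} is at least Eve's at every $t$. This proves
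\eqref{eq:HQ}.

The second use is on Bob's side, as in \cite{wp}. Conditioning on Bob's block
and on the outcome of $L$ reduces the problem to an inequality between real
numbers. We prove in Appendix~\ref{app:Q} that the leakage assumption implies
\begin{equation}
  \label{eq:QS}
  Q \geq s S_{w} - s^{2} - w^{2} - 2 (G - 2)
  \qquad \text{whenever } 1 \leq s \leq 2
  \text{ and } s^{2} + w^{2} \geq 2 s \,.
\end{equation}
For $w = 1$ and $2 \leq S \leq 4$ we may choose $s = S/2$, which gives
$Q \geq S^{2}/4 - 1 - 2 (G - 2)$. Together with \eqref{eq:HQ}, this is
\eqref{eq:main}.

It remains to cover the qubit source assumption. If $\rho = \rho'$, then
$Q = 1$ and $S_{w} \leq 2$, and there is nothing to prove. Otherwise
(Appendix~\ref{app:pure}) there are distinct pure states $\psi$, $\psi'$ in
$\hilb_{\rA}$, a number $0 < \lambda \leq 1$, and an operator $\omega \geq 0$
of trace $1 - \lambda$ such that
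\begin{equation}
  \label{eq:pure}
  \rho = \lambda \psi + \omega \,, \qquad \rho' = \lambda \psi' + \omega \,.
\end{equation}
The source $(\psi, \psi', \sigma, \sigma')$ satisfies \eqref{eq:leak} with
$G = 2$, taking for $\Gamma$ the projector on $\hilb_{\rA}$. Denote its
parameters by $\hat{Q}$ and $\hat{S}_{w}$. Since
$(1 - L)^{2} + (1 + L)^{2} \geq 2$, and since the second term of
\eqref{eq:Sw} is at most $2$,
\begin{equation}
  \label{eq:mix}
  Q \geq \lambda \hat{Q} + (1 - \lambda) \,, \qquad
  S_{w} \leq \lambda \hat{S}_{w} + 2 (1 - \lambda) \,.
\end{equation}
Using $2 s \leq s^{2} + w^{2}$, we find
$s S_{w} - s^{2} - w^{2} \leq \lambda (s \hat{S}_{w} - s^{2} - w^{2})
\leq \lambda \hat{Q} \leq Q$. Thus \eqref{eq:QS} and \eqref{eq:main} hold with
$G = 2$.

The min entropy without preprocessing is $1 - \log_{2}(1 + N(0))$ \cite{krs}.
The point $t = 0$ of \eqref{eq:NQ} therefore recovers \eqref{eq:hmin}, the
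result of \cite{wp}, and extends it to all sources with $G = 2$. Tightness is
shown in Appendix~\ref{app:tight}.

\paragraph*{Equivalence for qubit sources.---}
The qubit source assumption allows a statement that refers to no particular
entropy. Fix $S > 2$ and a classical-quantum state of Eve and a uniform bit
$A$. \emph{This pair is produced by a PM strategy satisfying the qubit source
assumption if and only if it is produced by an EB strategy.} Every DI bound
on this state in terms of $S$ thus holds for qubit sources, including the
R\'enyi-entropy bounds of \cite{hahn}, and every EB attack with an unbiased
key bit has a PM counterpart.

The main step concerns the pure states in \eqref{eq:pure}. Let
$\psi_{k} = \Tr_{\rB}[\Pi_{k} \psi]$ and $\psi'_{k} = \Tr_{\rB}[\Pi_{k} \psi']$
be Eve's unnormalised states in Bob's block $k$. Let
$q_{k} = \frac{1}{2} \Tr[\psi_{k} + \psi'_{k}]$ be their mean weight and
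$F_{k} = \trnorm{\sqrt{\psi_{k}} \sqrt{\psi'_{k}}}$ their fidelity. We prove in
Appendix~\ref{app:equiv} that
\begin{equation}
  \label{eq:master}
  \hat{S} \leq 2 \sum_{k} \sqrt{q_{k}^{2} + F_{k}^{2}} \,.
\end{equation}
Because of basis dependence this need not hold block by block, but the excess
terms cancel in the sum.

An EB strategy attains the right-hand side. By Uhlmann's theorem
\cite{watrous}, $\psi_{k}$ and $\psi'_{k}$ have purifications
$\ket{\chi_{k}}$ and $\ket{\chi'_{k}}$ with overlap $F_{k}$. Consider
\begin{equation}
  \label{eq:EB}
  \ket{\Psi} = \frac{1}{\sqrt{2}} \sum_{k} \ket{k}_{\rB'}
  \bigl(\ket{00}_{\rA\rB} \ket{\chi_{k}}
  + \ket{11}_{\rA\rB} \ket{\chi'_{k}}\bigr) \,,
\end{equation}
where Bob also holds the purifying system. Alice measures $\sigma_{z}$ or
$\sigma_{x}$. Bob reads $k$ and measures the normalised observables
proportional to $q_{k} \sigma_{z} \pm F_{k} \sigma_{x}$. Term $k$ contributes
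$q_{k}$ to $\langle \sigma_{z} \otimes \sigma_{z} \rangle$ and $F_{k}$ to
$\langle \sigma_{x} \otimes \sigma_{x} \rangle$, so the CHSH value is the
right-hand side of \eqref{eq:master}. Eve's conditional states are
$\psi_{\rE}$ and $\psi'_{\rE}$. She turns them into $\rho_{\rE}$ and
$\rho'_{\rE}$ by replacing her system with $\omega_{\rE}/(1 - \lambda)$ with
probability $1 - \lambda$. Finally, $S > 2$ implies $\hat{S} \geq S$ by
\eqref{eq:mix}, and Bob can add noise to lower the CHSH value to exactly $S$.
The converse is at the end of Appendix~\ref{app:equiv}.

\paragraph*{Discussion of the leakage assumption.---}
Condition \eqref{eq:leak} holds with $G = 2$ for four states in a qubit
subspace, even if the subspace depends on classical randomness known to Bob
and Eve: one averages the projectors. It also holds for basis-independent
sources of any dimension, with $\Gamma = \rho + \rho'$. If each state is only
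within trace distance $\varepsilon$ of a state in a common qubit subspace,
then $G = 2 + 4 \varepsilon$ is admissible, and the argument of $f_{\delta}$
in \eqref{eq:main} drops by $8 \varepsilon$.

For general one-bit sources the equivalence above is false.
Appendix~\ref{app:tight} gives a source with $G = 2$ whose CHSH value exceeds
that of every EB strategy with the same classical-quantum state. The bound
\eqref{eq:main} therefore cannot be obtained by simulating the source in a
Bell test.

To see the effect on key rates, let Alice send the BB84 states through a
depolarising channel of visibility $\nu$, and give Bob a third measurement
aligned with the key basis. The error rate is $(1 - \nu)/2$, and
$S_{w} = \sqrt{2} (1 + w) \nu$. For any lower bound $Q_{0}$ on $Q$, the rate
against collective attacks \cite{dw} is at least
\begin{equation}
  \label{eq:rate}
  f_{\delta}(Q_{0}) - \phi(\delta \nu)
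  = \frac{\delta^{2}}{2 \ln 2} \biggl[\nu^{2}
  - (1 - Q_{0}) \frac{\operatorname{artanh} \sqrt{Q_{0}}}{\sqrt{Q_{0}}}\biggr]
  + O(\delta^{4}) \,.
\end{equation}
With $G = 2$ and $w = 1$ the rate equals the DI one. The tolerable error rate
is then $7.15\%$ without preprocessing \cite{acin07}, against about $5.2\%$
from \eqref{eq:hmin}. With preprocessing and the choice $s = 5/4$,
$w = \sqrt{15}/4$ in \eqref{eq:QS}, it is at least $8.18\%$. Indeed, at
$\nu = 0.8364$ we may take $Q_{0} = 0.4101$, and the two terms in the bracket
are then above $0.6995$ and below $0.6991$, respectively. The best of the
protocols analysed numerically in \cite{mishra} are quoted as tolerating
$8\%$. That figure is rounded, so we conclude only that this level is reached
analytically with a single key basis.

\paragraph*{Conclusion.---}
The tight DI bound on the von Neumann entropy holds in PM CHSH tests, both
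for qubit sources and for arbitrary sources that leak one bit. This settles
the von Neumann case left open in \cite{wp}. Inequality \eqref{eq:HQ} does
not involve CHSH, and it converts any lower bound on Eve's estimation error
into an entropy bound against quantum side information.

Several questions remain. We do not claim that our entropy bounds are tight
for $G \neq 2$ or for $w < 1$; in the latter case the DI threshold is $8.34\%$
\cite{wap}. Statistics beyond $S_{w}$, which the numerical methods can use,
may certify more entropy. Our results concern a single round, and we have not
carried out a finite-size analysis against general attacks. Finally, the
entropy of Bob's outcome, also asked about in \cite{wp}, is not covered here.

\appendix

\section{Proof of \eqref{eq:integral} and \eqref{eq:NQ}}
\label{app:N}

Let $\Tr_{-}[O]$ be the sum of the moduli of the negative eigenvalues of $O$.
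Frenkel's formula \cite{frenkel} states that, for density operators $\xi$ and
$\tau$ and with natural logarithms,
\begin{equation}
  D(\xi \Vert \tau) = \int_{-\infty}^{\infty}
  \frac{\Tr_{-}[\tau + z (\xi - \tau)]}{z^{2} \lvert z - 1 \rvert}
  \, \mathrm{d}z \,.
\end{equation}
Put $n(z) = \Tr_{-}[\tau + z \Delta]$, which vanishes for
$\lvert z \rvert \leq 1$. Averaging over $\xi = \tau \pm \delta \Delta$ gives
the Holevo quantity,
\begin{equation}
  \bigl(1 - H(A \mid \rE)\bigr) \ln 2 = \int_{1/\delta}^{\infty}
  \frac{n(\delta z) + n(-\delta z)}{z (z^{2} - 1)} \, \mathrm{d}z \,.
\end{equation}
Since $n(z) = \frac{1}{2}(\trnorm{\tau + z \Delta} - 1)$, we have
$n(1/t) + n(-1/t) = (N(t) - t)/t$. The substitution $z = 1/(\delta t)$ yields
\eqref{eq:integral}.

For \eqref{eq:NQ}, fix $t$ and choose Hermitian unitaries $W_{\pm}$ on
$\hilb_{\rE}$ with
$\trnorm{\Delta \pm t \tau} = \Tr[W_{\pm} (\Delta \pm t \tau)]$. Apply
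\eqref{eq:jordan} to $W_{+}$ and $W_{-}$, labelling the blocks by $j$. Unused
dimensions do not change $Q$, because compressing $L$ to the original space
cannot increase $\mathcal{E}(L)$. Set
\begin{equation}
  p_{j} = \Tr[\Pi_{j} \tau] \,, \qquad
  \alpha_{j} = \Tr[Z_{j} \Delta] \,, \qquad
  \beta_{j} = \Tr[X_{j} \tau] \,,
\end{equation}
and discard blocks with $p_{j} = 0$. The vector $(\alpha_{j}, \beta_{j})$ is
the average of $(\Tr[Z_{j} \rho_{\rE}], \Tr[X_{j} \rho_{\rE}])$ and
$(-\Tr[Z_{j} \rho'_{\rE}], \Tr[X_{j} \rho'_{\rE}])$. These have lengths at
most $\Tr[\Pi_{j} \rho_{\rE}]$ and $\Tr[\Pi_{j} \rho'_{\rE}]$, so
$\alpha_{j}^{2} + \beta_{j}^{2} \leq p_{j}^{2}$. By the Cauchy-Schwarz
inequality and the concavity of the square root,
\begin{align}
  N(t) &= \sum_{j} \bigl[\cos(\gamma_{j}) \alpha_{j}
    + t \sin(\gamma_{j}) \beta_{j}\bigr]
  \leq \sum_{j} \sqrt{t^{2} p_{j}^{2} + (1 - t^{2}) \alpha_{j}^{2}}
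  \nonumber \\
  &\leq \sqrt{t^{2} + (1 - t^{2}) \textstyle\sum_{j} \alpha_{j}^{2}/p_{j}} \,.
\end{align}
The observable $L = \bigoplus_{j} (\alpha_{j}/p_{j}) Z_{j}$ has
\begin{equation}
  \mathcal{E}(L) = 1 - 2 \Tr[L \Delta] + \Tr[L^{2} \tau]
  = 1 - \sum_{j} \alpha_{j}^{2}/p_{j} \,.
\end{equation}
Hence $\sum_{j} \alpha_{j}^{2}/p_{j} \leq 1 - Q$, and \eqref{eq:NQ} follows.

\section{Proof of \eqref{eq:QS}}
\label{app:Q}

Fix an observable $L = \sum_{\ell} \ell P_{\ell}$ on $\hilb_{\rE}$, with
spectral projectors $P_{\ell}$, and apply \eqref{eq:jordan} to Bob's
observables. For each pair $(k, \ell)$, the positive map
\begin{equation}
  O \mapsto \Tr_{\rE}\bigl[(\Pi_{k} \otimes P_{\ell}) \, O \,
  (\Pi_{k} \otimes P_{\ell})\bigr]
\end{equation}
produces $2 \times 2$ matrices, which we write in a basis where
$Z_{k} = \sigma_{z}$ and $X_{k} = \sigma_{x}$. Let $r_{\pm}$, $r'_{\pm}$, and
$m_{\pm}$ be the diagonal entries of the images of $\rho$, $\rho'$, and
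$\Gamma$. Let $\xi$ be the upper off-diagonal entry of the image of
$\sigma - \sigma'$. Then \eqref{eq:leak} implies
\begin{equation}
  \label{eq:box}
  0 \leq r_{\pm}, r'_{\pm} \leq m_{\pm} \,, \qquad
  \lvert \xi \rvert \leq \sqrt{m_{+} m_{-}} \,.
\end{equation}
For the last inequality, write the image of $\sigma - \sigma'$ as $P - P'$,
where $P, P' \geq 0$ are the images of
$\frac{1}{2}[\Gamma \pm (\sigma - \sigma')]$. Then
$\lvert \xi \rvert \leq \sqrt{P_{++} P_{--}} + \sqrt{P'_{++} P'_{--}}
\leq \sqrt{m_{+} m_{-}}$.

Set $K = s^{2} + w^{2}$, $u = s w \cos(\gamma_{k})$, and
$v = s \sin(\gamma_{k})$. The pair $(k, \ell)$ contributes
$u (r_{+} - r_{-} - r'_{+} + r'_{-}) + 2 v \operatorname{Re} \xi$ to
$s S_{w}$. If we define
\begin{equation}
  T_{\pm} = \tfrac{1}{2} \bigl[(1 - \ell)^{2} + K - 4 \mp 2 u\bigr] r_{\pm}
  + \tfrac{1}{2} \bigl[(1 + \ell)^{2} + K - 4 \pm 2 u\bigr] r'_{\pm}
  + 2 m_{\pm} \,,
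\end{equation}
then the normalisation of $\rho$ and $\rho'$ gives
\begin{equation}
  \label{eq:sum}
  \sum_{k, \ell} \bigl(T_{+} + T_{-} - 2 v \operatorname{Re} \xi\bigr)
  = \mathcal{E}(L) + K - 4 + 2 \Tr[\Gamma] - s S_{w} \,.
\end{equation}
It suffices to show that every term of this sum is nonnegative.

The quantity $T_{\pm}$ is affine in $(r_{\pm}, r'_{\pm})$, so it is smallest
at a corner of the square $[0, m_{\pm}]^{2}$. Thus
$T_{\pm} \geq \mu_{\pm} m_{\pm}$, with
\begin{gather}
  \mu_{+} = \min\{2, n, c_{++}, c_{--}\} \,, \qquad
  \mu_{-} = \min\{2, n, c_{+-}, c_{-+}\} \,, \\
  n = \ell^{2} + K - 1 \,, \qquad
  c_{ij} = \tfrac{1}{2} \bigl[(1 - i \ell)^{2} + K - 2 j u\bigr] \,,
  \qquad i, j \in \{+1, -1\} \,.
\end{gather}
The conditions on $s$ and $w$ imply
\begin{equation}
  \label{eq:facts}
  K \geq 2 \,, \qquad v^{2} \leq 4 \,, \qquad
  v^{2} \leq K - 2 \lvert u \rvert \,, \qquad
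  u^{2} + v^{2} \leq K^{2}/4 \,.
\end{equation}
The third relation holds because
$K - 2 \lvert u \rvert - v^{2} = (w - s \lvert \cos\gamma_{k} \rvert)^{2}$.
The fourth holds because $K \geq 2 s w$ and $K \geq 2 s$. In particular,
$\mu_{\pm} \geq 0$. We claim that $\mu_{+} \mu_{-} \geq v^{2}$, and check all
possible products.

(i) If one factor is $2$, we use $4 \geq v^{2}$, or $2 n \geq K \geq v^{2}$,
or $2 c_{ij} \geq K - 2 \lvert u \rvert \geq v^{2}$.

(ii) If both factors are $n$, then
$n^{2} \geq (K - 1)^{2} \geq K^{2}/4 \geq v^{2}$.

(iii) If both factors are of type $c$, they differ in exactly one index. If
that index is $j$, then $c_{i+} c_{i-} \geq K^{2}/4 - u^{2} \geq v^{2}$. If it
is $i$, put $B = K - 2 j u \geq v^{2}$. The Cauchy-Schwarz inequality gives
\begin{equation}
  4 c_{+j} c_{-j} = \bigl[(1 - \ell)^{2} + B\bigr] \bigl[B + (1 + \ell)^{2}\bigr]
  \geq \bigl[(1 - \ell) \sqrt{B} + (1 + \ell) \sqrt{B}\bigr]^{2} = 4 B \,.
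\end{equation}

(iv) For $n c_{ij}$, we may change the signs of $\ell$ and $u$ and assume
$i = j = +1$. Then $2 c_{++} = n + 2 - 2 \ell - 2 u$, and expanding both sides
verifies that
\begin{equation}
  2 n c_{++} = \tfrac{1}{2} (n - 2 \ell)^{2} + \tfrac{1}{2} (n - 2 u)^{2}
  + 2 (K - 1 - u^{2}) \,.
\end{equation}
Since $n - 2 \ell = (1 - \ell)^{2} + K - 2 \geq K - 2 \geq 0$, the right-hand
side is at least $K^{2}/2 - 2 u^{2} \geq 2 v^{2}$.

This proves the claim. With \eqref{eq:box}, it follows that
\begin{equation}
  T_{+} + T_{-} \geq 2 \sqrt{\mu_{+} \mu_{-} m_{+} m_{-}}
  \geq 2 \lvert v \rvert \lvert \xi \rvert \,.
\end{equation}
The sum \eqref{eq:sum} is therefore nonnegative for every $L$, which is
\eqref{eq:QS}.

\section{Proof of \eqref{eq:pure}}
\label{app:pure}

Write $\rho$ and $\rho'$ as block matrices with respect to
$\hilb_{\rA} \oplus \hilb_{\rA}^{\perp}$. By assumption, they have the same
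upper right block $B$ and the same lower right block $C$. With $C^{+}$ the
pseudoinverse of $C$, define
\begin{equation}
  \omega_{0} = \begin{pmatrix} B C^{+} B^{\dagger} & B \\
    B^{\dagger} & C \end{pmatrix} \,.
\end{equation}
By the Schur complement criterion, $\omega_{0}$, $\rho - \omega_{0}$, and
$\rho' - \omega_{0}$ are positive semidefinite. The last two are distinct, are
supported on $\hilb_{\rA}$, and have the same trace $\kappa > 0$. After
normalisation, the line through their Bloch vectors meets the sphere at two
pure states $\psi$ and $\psi'$. We label these so that
\begin{equation}
  \rho - \omega_{0} = \kappa [g \psi + (1 - g) \psi'] \,, \qquad
  \rho' - \omega_{0} = \kappa [g' \psi + (1 - g') \psi'] \,, \qquad
  0 \leq g' < g \leq 1 \,.
\end{equation}
Then \eqref{eq:pure} holds with $\lambda = \kappa (g - g')$ and
$\omega = \omega_{0} + \kappa [g' \psi + (1 - g) \psi']$.

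\section{Proof of \eqref{eq:master}}
\label{app:equiv}

Choose a basis of $\hilb_{\rA}$ in which
$\ket{\psi}, \ket{\psi'} = \cos(\theta) \ket{0} \pm \sin(\theta) \ket{1}$, with
$0 < \theta \leq \pi/4$. Then $\psi - \psi' = \alpha \sigma_{x}$ with
$\alpha = \sin(2 \theta)$, while $\sigma - \sigma'$ is a traceless qubit
operator of norm at most $1$.

Fix a block $k$. By the Fuchs-Caves theorem \cite{fc,watrous}, some rank-one
measurement $\{\ket{e}\bra{e}\}$ on $\hilb_{\rE}$ attains the fidelity of
$\psi_{k}$ and $\psi'_{k}$. Let $M_{e}$ be the restriction of
$\Pi_{k} \otimes \bra{e}$ to $\hilb_{\rA}$, a $2 \times 2$ matrix. Then
$F_{k} = \sum_{e} \lVert M_{e} \ket{\psi} \rVert \,
\lVert M_{e} \ket{\psi'} \rVert$. We introduce
\begin{equation}
  M = \sum_{e} M_{e}^{\dagger} M_{e} \,, \qquad
  J = \sum_{e} (1 \otimes M_{e}) \ket{\Phi}\bra{\Phi}
  (1 \otimes M_{e})^{\dagger} \,,
\end{equation}
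where $\ket{\Phi} = (\ket{00} + \ket{11})/\sqrt{2}$. Set
$p_{k} = \frac{1}{2}(M_{00} + M_{11}) = \Tr[J]$ and
$\zeta = \frac{1}{2}(M_{00} - M_{11})$. Then
\begin{equation}
  q_{k} = p_{k} + \zeta \cos(2 \theta) \,, \qquad
  \operatorname{Re} \bra{\psi} M \ket{\psi'} = p_{k} \cos(2 \theta) + \zeta \,,
  \qquad \sum_{k} p_{k} = \sum_{k} q_{k} = 1 \,.
\end{equation}
Blocks with $p_{k} = 0$ play no role. For the others, let $C_{k}$ be $p_{k}$
times the concurrence of $J/p_{k}$. We use Wootters' theorem \cite{wootters}:
the concurrence of a two-qubit state is the least average concurrence of its
pure-state decompositions, and it is attained by a decomposition whose members
all have the same concurrence.

We first bound the contribution of the block to $\hat{S}$,
\begin{equation}
  \label{eq:Sk}
  \tfrac{1}{2} \hat{S}_{k} = \Tr\bigl[J \bigl(
  \alpha \cos(\gamma_{k}) \, \sigma_{x} \otimes Z_{k}
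  + \sin(\gamma_{k}) \, (\sigma - \sigma')^{T} \otimes X_{k}\bigr)\bigr] \,,
\end{equation}
adapting the relation between CHSH and concurrence of \cite{vw}. A pure state
of concurrence $C$ has a correlation matrix $T$ with singular values $1$, $C$,
$C$. Thus
$\lvert T \mathbf{b} \rvert^{2} = C^{2} + (1 - C^{2})
(\mathbf{n} \cdot \mathbf{b})^{2}$ for some unit vector $\mathbf{n}$ and all
unit vectors $\mathbf{b}$. Let $\mathbf{b}_{1}$ and $\mathbf{b}_{2}$ be the
orthogonal Bloch vectors of $Z_{k}$ and $X_{k}$. On such a state, the operator
in \eqref{eq:Sk} has expectation value at most
$(\alpha^{2} \lvert T \mathbf{b}_{1} \rvert^{2}
+ \lvert T \mathbf{b}_{2} \rvert^{2})^{1/2} \leq (1 + \alpha^{2} C^{2})^{1/2}$.
The equal-concurrence decomposition then gives
\begin{equation}
  \label{eq:SC}
  \tfrac{1}{2} \hat{S}_{k} \leq \sqrt{p_{k}^{2} + \alpha^{2} C_{k}^{2}} \,.
\end{equation}

Next we bound the fidelity. Lagrange's identity in $\mathbb{C}^{2}$ reads
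\begin{equation}
  \lVert M_{e} \ket{\psi} \rVert^{2} \lVert M_{e} \ket{\psi'} \rVert^{2}
  = \lvert \bra{\psi} M_{e}^{\dagger} M_{e} \ket{\psi'} \rvert^{2}
  + \alpha^{2} \lvert \det M_{e} \rvert^{2} \,.
\end{equation}
The weight of $(1 \otimes M_{e}) \ket{\Phi}$ times its concurrence is
$\lvert \det M_{e} \rvert$, so $\sum_{e} \lvert \det M_{e} \rvert \geq C_{k}$.
Taking square roots, summing over $e$, and using the triangle inequality in
the plane, we obtain
\begin{equation}
  \label{eq:FC}
  F_{k}^{2} \geq \alpha^{2} C_{k}^{2}
  + \bigl(p_{k} \cos(2 \theta) + \zeta\bigr)^{2}
  \geq \alpha^{2} C_{k}^{2} + 4 p_{k} \max(q_{k} - p_{k}, 0) \,.
\end{equation}

To combine the two, put $d = \sqrt{p_{k}^{2} + \alpha^{2} C_{k}^{2}} - p_{k}$.
Since $C_{k} \leq p_{k}$, we have $0 \leq d \leq p_{k}$, and \eqref{eq:FC}
gives
\begin{equation}
  (q_{k} + d)^{2} = q_{k}^{2} + \alpha^{2} C_{k}^{2} + 2 d (q_{k} - p_{k})
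  \leq q_{k}^{2} + F_{k}^{2} \,.
\end{equation}
By \eqref{eq:SC}, therefore,
\begin{equation}
  \tfrac{1}{2} \hat{S}_{k} \leq p_{k} + d
  \leq \sqrt{q_{k}^{2} + F_{k}^{2}} + p_{k} - q_{k} \,.
\end{equation}
The terms $p_{k} - q_{k}$ sum to zero, which proves \eqref{eq:master}.

For the converse direction of the equivalence, take an EB strategy whose key
outcome is unbiased. Enlarge Alice's and Bob's systems so that the
measurements are projective and the global state is pure. Apply
\eqref{eq:jordan} on both sides, and let $k$ label pairs of blocks. In each
pair, Alice's observables are Pauli operators, and the key observable is
$\sigma_{x}$ in a suitable basis. Every two-qubit vector has the form
$(1 \otimes M_{e}) \ket{\Phi}$, so the derivation above applies with
$\theta = \pi/4$. The state \eqref{eq:EB} then gives the same
classical-quantum state and at least the same CHSH value. In this state
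Alice's qubit is maximally entangled with the rest, so her two measurements
prepare four equiprobable states in one two-dimensional subspace. This is the
required qubit source, and Bob can again add noise to lower $S$.

\section{Tightness of the bounds}
\label{app:tight}

We write $[\,\cdot\,]$ for the projector on a vector. In each example, Bob
measures $\cos(\gamma) \sigma_{z} \pm \sin(\gamma) \sigma_{x}$ on the span of
$\ket{0}$ and $\ket{1}$, with the best angle $\gamma$.

The bound \eqref{eq:main} with $G = 2$ is attained by the attack of
\cite{acin07}, in the PM form given in \cite{wp}. Let $\rho$ and $\rho'$
project on $\ket{0} \ket{e}$ and $\ket{1} \ket{e'}$, where
$\langle e \vert e' \rangle = F \in [0, 1]$. Let $\sigma$ and $\sigma'$
project on the normalised sum and difference of these vectors. The four states
span a qubit, so both source assumptions hold, and $S = 2 \sqrt{1 + F^{2}}$.
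Eve's states are pure, so
$H(A \mid \rE) = f_{\delta}(F^{2}) = f_{\delta}(S^{2}/4 - 1)$.

The coefficient of $G - 2$ in \eqref{eq:main} cannot be reduced. Take
orthonormal states $\ket{e_{i}}$ for Eve and $0 < \eta < 1/2$. Put
$\beta = \eta/(2 - 2 \eta)$ and
$\ket{v_{\pm}} = \sqrt{1/2 - \beta} \ket{0} \pm \sqrt{\beta} \ket{1}$, and
define
\begin{gather}
  \rho = [0] \otimes [e_{0}] \,, \qquad \rho' = [1] \otimes [e_{1}] \,, \qquad
  \sigma, \sigma' = [v_{\pm}] \otimes [e_{0}]
  + \sigma_{x} [v_{\pm}] \sigma_{x} \otimes [e_{1}] \,, \\
  \Gamma = \bigl([0] + \eta [1]\bigr) \otimes [e_{0}]
  + \bigl(\eta [0] + [1]\bigr) \otimes [e_{1}] \,.
\end{gather}
Since $(1/2 - \beta) + \beta/\eta = 1$, the operator $\Gamma$ dominates all
four states, and $G = 2 + 2 \eta$. Eve learns $a$ perfectly, and yet
\begin{equation}
  S^{2}/4 - 1 = 16 \beta (1/2 - \beta)
  = \frac{4 \eta (1 - 2 \eta)}{(1 - \eta)^{2}}
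  = 2 (G - 2) - O(\eta^{3}) \,.
\end{equation}
Any smaller coefficient would wrongly certify $H(A \mid \rE) > 0$ at
$\delta = 1$ for small $\eta$.

Finally, we give a one-bit source with no EB counterpart. Let
$\kappa = 1 - 2 \eta$ and $\omega = \eta ([2] + [3]) \otimes [e_{2}]$, and
define
\begin{align}
  \Gamma &= \bigl(\kappa [0] + \eta [1]\bigr) \otimes [e_{0}]
  + \bigl(\eta [0] + \kappa [1]\bigr) \otimes [e_{1}] + \omega \,, \\
  \Sigma &= \sqrt{\kappa \eta} \, \sigma_{x} \otimes
  \bigl([e_{0}] + [e_{1}]\bigr)
  + \eta \bigl([2] - [3]\bigr) \otimes [e_{2}] \,.
\end{align}
The states $\rho = \kappa [0] \otimes [e_{0}] + \omega$,
$\rho' = \kappa [1] \otimes [e_{1}] + \omega$, and
$\sigma, \sigma' = \frac{1}{2}(\Gamma \pm \Sigma)$ are all dominated by
$\Gamma$, which has trace $2$. With $U = -V = [2] - [3]$ on Bob's two extra
levels, we obtain $S = 2 \sqrt{1 - 4 \eta^{2}} + 2 \eta$. Eve can read off $a$
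with certainty except with probability $2 \eta$. In a Bell test, the CHSH value
conditioned on such a reading is at most $2$, because one of Alice's outcomes
is then deterministic. Any EB strategy with the same classical-quantum state
thus has $S \leq 2 (1 - 2 \eta) + 4 \sqrt{2} \eta$. At $\eta = 1/20$ this limit
is below $2.083$, while the PM value exceeds $2.089$.

\end{document}
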